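# A short proof of the approximate factorization of Dirichlet heat kernels for non-symmetric jump processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cho and Song proved that the heat kernel of a non-symmetric jump process, killed outside a fat open set and by a critical potential, is comparable to the free kernel times two survival probabilities. We prove their theorem in full generality from one inequality for the Lévy system and a dyadic iteration of the Chapman–Kolmogorov equation. The proof uses no Harnack inequality, box method, cutoff functions, 3P inequality or interior heat kernel estimate. It also gives a necessary and sufficient condition for the factorization in an arbitrary open set with an arbitrary smooth killing measure.

## 1. Introduction

### 1.1 Setting

We work in the setting of [CS, §2.1]. Let $(M,d)$ be a locally compact separable metric space with a Radon measure $\mu$ of full support. Write $dy$ for $\mu(dy)$ and $V(x,r)=\mu(B(x,r))\in(0,\infty)$. Let $\phi:(0,\infty)\to(0,\infty)$ be continuous and strictly increasing. Assume that, with positive exponents,

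$$
\frac{V(x,R)}{V(x,r)}\le C_0\Big(\frac Rr\Big)^{\beta_2},\qquad
C_0^{-1}\Big(\frac Rr\Big)^{\alpha_1}\le\frac{\phi(R)}{\phi(r)}\le C_0\Big(\frac Rr\Big)^{\alpha_2}
\qquad(0<r\le R).\tag{1}
$$

Cho and Song also assume reverse doubling: $V(x,R)/V(x,r)\ge C_0^{-1}(R/r)^{\beta_1}$ for some $\beta_1>0$ and all $r\le R<\operatorname{diam}M$. Except in Corollary 9, we need only its consequence that $\mu$ has no atoms.

Put $r_t=\phi^{-1}(t)$, $j(x,r)=1/(V(x,r)\phi(r))$, and

$$
\tilde q_t(x,y)=t\,j\big(x,r_t\vee d(x,y)\big)=\frac1{V(x,r_t)}\wedge\frac{t}{V(x,d(x,y))\,\phi(d(x,y))}.
$$

Let $Y$ and $\hat Y$ be dual Hunt processes on $M$, possibly with finite lifetimes, with jointly continuous transition densities $q_t(x,y)$ and $q_t(y,x)$. Assume that for some $T_0\in(0,\infty]$,

$$
C_0^{-1}\tilde q_t(x,y)\le q_t(x,y)\le C_0\,\tilde q_t(x,y)\qquad(0<t<T_0,\ x,y\in M).\tag{A}
$$

Let $D\subset M$ be open and nonempty, and let $\delta_D(x)=d(x,D^c)$. Write $\tau_U$ for the exit time of $Y$ from $U$, and $Y^D$ for $Y$ killed at $\tau_D$. Let $\kappa$ be a *smooth measure* on $D$. This means that $Y^D$ has a positive continuous additive functional $A$, finite before $\tau_D$, with

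$$
\int_D f\,d\kappa=\lim_{t\downarrow0}\frac1t\int_D\mathbb E_w\Big[\int_0^tf(Y^D_s)\,dA_s\Big]dw\tag{2}
$$

for bounded Borel $f\ge0$, and that the same holds for $\hat Y^D$.

Let $X$, with lifetime $\zeta$, be the process with semigroup

$$P_tf(x)=\mathbb E_x\big[e^{-A_t}f(Y_t);\,t<\tau_D\big].$$

Let $p_t(x,y)$ be its transition density. Hats denote the corresponding objects for $\hat Y$. The survival probabilities are

$$S_t(x)=\mathbb P_x(\zeta>t),\qquad \hat S_t(y)=\hat{\mathbb P}_y(\hat\zeta>t).$$

The set $D$ is *fat with characteristics* $(\bar R,\eta)$, where $0<\eta\le1/2$, if $D\cap B(x,r)$ contains a ball of radius $\eta r$ whenever $x\in\overline D$ and $0<r<\bar R$. Put

$$
N_a(t)=\sup_{z\in M}\int_0^t\int_{\{\delta_D>ar_t\}}\tilde q_s(z,w)\,\kappa(dw)\,ds .
$$

Membership of $\kappa$ in $\mathbf K_1(D)$, respectively $\mathbf K_\infty(D)$, requires that $N_a$ be bounded on $(0,1)$, respectively $(0,\infty)$, for each $a\in(0,1]$. It also requires a local Kato condition, which we do not use.

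### 1.2 Results

**Theorem 1** (Cho–Song [CS, Theorem 4.5]). *Let $D$ be fat with characteristics $(\bar R,\eta)$. Suppose that either*

(i) *$0<T<\infty$ and $\kappa\in\mathbf K_1(D)$, or*

(ii) *$T=T_0=\bar R=\infty$ and $\kappa\in\mathbf K_\infty(D)$.*

*Then there is $C\ge1$ such that for all $0<t<T$ and $x,y\in D$,*

$$
C^{-1}S_t(x)\hat S_t(y)\,\tilde q_t(x,y)\le p_t(x,y)\le C\,S_t(x)\hat S_t(y)\,\tilde q_t(x,y).\tag{3}
$$

The constant depends only on the constants in (1) and (A), on $T,\bar R,\eta$, and on the bound for $N_a$ at one value of $a$ determined by these data. The dependence on $\kappa$ is implicit in [CS] and cannot be removed. For example, for a stable process with $D=\mathbb R^d$ and $\kappa=\lambda\,dx$, one has $p_t/(S_t\hat S_t)=e^{\lambda t}q_t$.

We obtain Theorem 1 from the following criterion.

**Theorem 2.** *Let $D$ be any open set and $\kappa$ any smooth measure. Let $0<T<\infty$, or $T=T_0=\infty$. Then (3) holds for some $C$ if and only if there is $\varepsilon>0$ such that*

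$$
\int_D\tilde q_t(x,v)S_t(v)\,dv\ge\varepsilon
\quad\text{and}\quad
\int_D\tilde q_t(x,v)\hat S_t(v)\,dv\ge\varepsilon
\qquad(x\in D,\ 0<t<T).\tag{F}
$$

*Moreover, the upper bound in (3) alone implies (F), and hence implies the lower bound.*

### 1.3 Earlier proofs, and what is new

Factorizations of this kind go back to Varopoulos [V]. Bogdan, Grzywny and Ryznar [BGR] proved (3) for the fractional Laplacian in fat sets. Chen, Kim and Song [CKS] treated a class of rotationally symmetric Lévy processes. Both proofs use the boundary Harnack principle. Leżaj [Le] treated non-symmetric stable processes. Cho, Kim, Song and Vondraček [CKSV1] allowed metric measure spaces and critical killing, assuming that the domains of the generators contain suitable cutoff functions.

Cho and Song removed that assumption. Theirs is the only earlier proof of Theorem 1 that we know. It has three parts:

1. An interior lower bound for the killed heat kernel, proved in [CKSV1] using the parabolic Harnack inequality and a 3P inequality.
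2. An exit probability estimate, obtained by adapting Cao and Chen's version [CC] of the Bass–Burdzy box method [BB].
3. Comparisons among several exit quantities, followed by the factorization argument of [CKSV1].

The recent papers [CKSV2, CKSV3], on jump kernels that blow up at the boundary, also go through the box method and interior lower bounds.

Our proof replaces all three parts. Its central estimate is

$$S_s(x)\le C(t/s)^{1-\gamma}S_t(x)\qquad(s\le t),\quad\text{with }\gamma>0.$$

This is [CS, Proposition 4.4], where it is deduced from the box method and used for the Green function. We prove it first, from a differential inequality. Because $\gamma>0$, the numbers $sS_s(x)$ decay geometrically along dyadic times, and this gives the upper bound in (3). The lower bound then follows from the same jump lemma that gave the differential inequality. Fatness and the hypothesis on $\kappa$ are used only to check (F).

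This proof, in Sections 2–4, and Theorem 2 are new to our knowledge. Section 5 derives the large-time and Green function results of [CS, §4]. We do not revisit the applications in [CS, §5], which compute $S_t$ in examples by constructing barriers.

## 2. Preliminaries

Constants $c,C>0$ may change from line to line. They do not depend on the space and time variables. We write $f\asymp g$ if $cg\le f\le Cg$.

We use two standard facts that belong to the setup in [CS, §2.1]. The appendix supplies the routine details.

**Duality.** The semigroups $P_t$ and $\hat P_t$ are dual with respect to $\mu|_D$ [Y, Theorem 6.10(2)]. As usual, $p_t\le q_t$ is the version of the density for which, at all points,

$$
P_t(x,dy)=p_t(x,y)\,dy,\qquad \hat P_t(y,dx)=p_t(x,y)\,dx,\qquad p_{s+t}(x,y)=\int_Dp_s(x,w)p_t(w,y)\,dw .
$$

**Lévy system.** For predictable $Z\ge0$ and Borel $g(s,u,v)\ge0$ vanishing when $u=v$,

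$$
\mathbb E_x\sum_{0<s<\zeta}Z_s\,g(s,X_{s-},X_s)\asymp
\mathbb E_x\int_0^\zeta Z_s\int_Dg(s,X_s,v)\,j\big(X_s,d(X_s,v)\big)\,dv\,ds.\tag{4}
$$

We also need some elementary bounds on $\tilde q$. Let $\beta=\beta_2+\alpha_2$ and $L\ge1$. If $R+d(x,z)\le Lr$, then $B(x,R)\subset B(z,Lr)$. So (1) gives

$$
j(z,r)\le CL^\beta j(x,R)\qquad\text{whenever }R+d(x,z)\le Lr.\tag{5}
$$

Together with $r_{2t}\le Cr_t$, this implies

$$
\tilde q_t(x,y)\asymp\tilde q_t(y,x)\asymp\tilde q_{2t}(x,y),\tag{6}
$$

$$
\tilde q_t(u,v)\ge cL^{-\beta}\,\tilde q_t(x,y)\qquad\text{for }u\in B(x,Lr_t),\ v\in B(y,Lr_t).\tag{7}
$$

Summing over dyadic annuli gives

$$
\int_{B(x,R)^c}\tilde q_t(x,y)\,dy\le\frac{Ct}{\phi(R)},\qquad\int_M\tilde q_t(x,y)\,dy\le C.\tag{8}
$$

If $q_t\asymp\tilde q_t$ on an interval $(0,T')$, then $q_t\asymp q_{t/2}$ there by (6). Chapman–Kolmogorov then gives $q_{2t}\asymp q_t\asymp\tilde q_{2t}$. Thus (A) extends to every bounded time interval, as observed in [CKSV1].

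From now on $T$ is as in Theorem 2, and we use (A) on $(0,T)$. By (6), all hypotheses are symmetric in $Y$ and $\hat Y$. Every estimate below therefore has a dual version.

## 3. Condition (F) implies the factorization

### 3.1 The jump lemma

Put $\bar S_t(x)=t^{-1}\int_0^tS_s(x)\,ds$, so that $\bar S_t(x)\ge S_t(x)$. The next lemma is a form of the familiar lower bound by one large jump. Capping the number of jumps counted plays the role of Meyer's decomposition [Me].

**Lemma 3.** *Let $x\in D$ and $t<T$. Let $B\subset D$ be a Borel set with $\mathbb P_x(X_s\in B)\ge\frac12S_s(x)$ for all $0<s<t$. Then, for every Borel $f\ge0$,*

$$
P_tf(x)\ge c\,\bar S_t(x)\,I,\qquad\text{where}\quad I=\inf_{0<s<t,\ u\in B}\int_D\tilde q_t(u,v)P_sf(v)\,dv .
$$

*Proof.* Give a jump from $u$ to $v\ne u$ the weight

$$m(u,v)=\frac{\tilde q_t(u,v)}{t\,j(u,d(u,v))}\in[0,1],$$

and set $m(u,u)=0$. Let $\Delta_s=m(X_{s-},X_s)\mathbf 1_{\{s<\zeta\}}$ and $\Lambda_s=\sum_{0<h<s}\Delta_h$. By (4) and (8), there is a constant $C_1$ with

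$$\mathbb E_x\Lambda_t\le C_1\bar S_t(x).$$

The process $Z_s=\mathbf 1_{\{\Lambda_s\le4C_1\}}$ is predictable, since $\Lambda$ is adapted and left-continuous. As each weight is at most $1$,

$$\sum_{s<t}Z_s\Delta_s\le4C_1+1 .$$

For $s<t$, Markov's inequality gives

$$\mathbb E_x[Z_s;X_s\in B]\ge\tfrac12S_s(x)-\tfrac14\bar S_t(x).$$

Now use the strong Markov property at the jump times, and then (4). The diagonal is negligible because $\mu$ has no atoms. We get

$$
\begin{aligned}
(4C_1+1)P_tf(x)&\ge\mathbb E_x\Big[f(X_t)\sum_{s<t}Z_s\Delta_s\Big]
=\mathbb E_x\sum_{s<t}Z_s\Delta_s\,P_{t-s}f(X_s)\\
&\ge\frac ct\int_0^t\mathbb E_x\Big[Z_s\int_D\tilde q_t(X_s,v)P_{t-s}f(v)\,dv;\ X_s\in B\Big]ds\\
&\ge\frac{cI}t\int_0^t\mathbb E_x[Z_s;X_s\in B]\,ds\ \ge\ \frac{cI}4\,\bar S_t(x).\qquad\square
\end{aligned}
$$

For the rest of this section assume (F). Constants may now depend on $\varepsilon$.

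### 3.2 Decay of the survival probability

**Lemma 4.** *There is $\gamma\in(0,1]$ such that, for $x\in D$ and $0<s\le t<T$,*

$$
sS_s(x)\le\gamma^{-1}(s/t)^\gamma\,tS_t(x).\tag{9}
$$

*In particular, $S_{t/2}(x)\le CS_t(x)$.*

*Proof.* Apply Lemma 3 with $B=D$ and $f=1$. Since $P_s1\ge S_t$ for $s<t$, condition (F) gives $I\ge\varepsilon$. Hence $S_t(x)\ge\gamma\bar S_t(x)$, with $\gamma=c\varepsilon\wedge1$.

Thus the Lipschitz function $F(t)=\int_0^tS_s(x)\,ds$ satisfies $tF'(t)\ge\gamma F(t)$ almost everywhere. So $t^{-\gamma}F(t)$ is nondecreasing, and

$$sS_s(x)\le F(s)\le(s/t)^\gamma F(t)\le\gamma^{-1}(s/t)^\gamma\,tS_t(x).\qquad\square$$

### 3.3 The upper bound

We first prove the bound with one survival factor:

$$
p_t(x,y)\le C\,S_t(x)\,\tilde q_t(x,y).\tag{10}
$$

If $d(x,y)\le r_t$, then Chapman–Kolmogorov, Lemma 4 and (6) give

$$
p_t(x,y)\le S_{t/2}(x)\sup_wq_{t/2}(w,y)\le\frac{CS_t(x)}{V(y,r_t)}\le CS_t(x)\tilde q_t(x,y).
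$$

Suppose now that $R=d(x,y)>r_t$. We shrink time and distance together, in the spirit of Grigor'yan's iteration [G] for Gaussian bounds. Put

$$
\lambda=2^{-\gamma/(2\beta)},\qquad t_n=2^{-n}t,\qquad
U_n=\sup\{p_{t_n}(x,z):z\in D,\ d(x,z)\ge\lambda^nR\}.
$$

Take $z\in D$ with $d(x,z)\ge\lambda^nR$ and write

$$p_{t_n}(x,z)=\int_Dp_{t_{n+1}}(x,w)\,p_{t_{n+1}}(w,z)\,dw .$$

The points $w$ with $d(x,w)\ge\lambda^{n+1}R$ contribute at most $U_{n+1}\hat S_{t_{n+1}}(z)\le U_{n+1}$. Every other $w$ satisfies $d(w,z)\ge(1-\lambda)\lambda^nR$ and $d(x,w)\le R$. For these points, (A) and (5) give

$$
p_{t_{n+1}}(w,z)\le Ct_{n+1}\,j\big(w,(1-\lambda)\lambda^nR\big)\le Ct_{n+1}\,2^{n\gamma/2}j(x,R).
$$

Therefore, by (9),

$$
U_n\le U_{n+1}+Ct_{n+1}S_{t_{n+1}}(x)\,2^{n\gamma/2}j(x,R)
\le U_{n+1}+C\,2^{-n\gamma/2}\,tS_t(x)\,j(x,R).
$$

Also $U_n\le Ct_nj(x,\lambda^nR)\le C2^{-n+n\gamma/2}\,t\,j(x,R)\to0$. Summing over $n$ gives

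$$p_t(x,y)\le U_0\le CS_t(x)\,t\,j(x,R),$$

which proves (10).

The second factor is obtained in the standard way. Apply (10) to $p_{t/2}(x,w)$ and its dual to $p_{t/2}(w,y)$. By Lemma 4, (6) and (A),

$$
p_t(x,y)\le CS_t(x)\hat S_t(y)\int_Mq_{t/2}(x,w)q_{t/2}(w,y)\,dw\le CS_t(x)\hat S_t(y)\,\tilde q_t(x,y).
$$

### 3.4 The lower bound

By (10), (8) and (1), for $0<s\le t$ and $L\ge1$,

$$
\mathbb P_x\big(X_s\in D\setminus B(x,Lr_t)\big)\le\frac{Cs\,S_s(x)}{\phi(Lr_t)}\le CL^{-\alpha_1}S_s(x).
$$

The dual estimate also holds. So we can fix $L$, independent of $x,y,t$, such that the sets $B=D\cap B(x,Lr_t)$ and $B'=D\cap B(y,Lr_t)$ satisfy

$$
\mathbb P_x(X_s\in B)\ge\tfrac12S_s(x),\qquad\int_{B'}p_s(v,y)\,dv\ge\tfrac12\hat S_s(y)\qquad(0<s\le t).
$$

Apply Lemma 3 at time $t/2$, with this $B$ and $f=p_{t/2}(\cdot,y)$. For $u\in B$ and $0<s<t/2$, (6) and (7) give

$$
\int_D\tilde q_{t/2}(u,v)P_sf(v)\,dv\ge c\,\tilde q_t(x,y)\int_{B'}p_{s+t/2}(v,y)\,dv\ge c\,\tilde q_t(x,y)\hat S_t(y).
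$$

Since $\bar S_{t/2}(x)\ge S_t(x)$, the lemma yields

$$p_t(x,y)=P_{t/2}f(x)\ge c\,S_t(x)\hat S_t(y)\,\tilde q_t(x,y).$$

Thus (F) implies (3). $\square$

## 4. Proofs of Theorems 1 and 2

We need one standard estimate for the free process.

**Lemma 5.** *For each $a\in(0,1]$ there are an integer $n$ and a constant $c_1>0$ with the following property. If $z\in M$, $t<T$, $B=B(z,ar_t)$ and $W=B(z,r_{t/n})$, then $W\subset B$ and*

$$\mathbb P_w(\tau_B>t)\ge c_1\qquad\text{for all }w\in W.$$

*Proof.* Let $s=t/n$. By (1), $r_s\le ar_t/2$ once $n$ is large. Let $w\in W$. By (A) and (7), $q_s(w,v)\ge c_0\tilde q_s(z,z)=c_0/\mu(W)$ for $v\in W$, with $c_0$ independent of $n$. Hence $\mathbb P_w(Y_s\in W)\ge c_0$.

Points outside $B$ are at distance at least $ar_t/2$ from $W$. So the strong Markov property at $\tau_B$ and (8) give

$$\mathbb P_w(\tau_B\le s,\ Y_s\in W)\le\frac{Cs}{\phi(ar_t/2)}\le\frac{C(a)}n .$$

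Fix $n$ so that the last expression is at most $c_0/2$. Then $\mathbb P_w(\tau_B>s,\ Y_s\in W)\ge c_0/2$ for all $w\in W$. Iterating $n$ times gives the claim with $c_1=(c_0/2)^n$. $\square$

**Proof of Theorem 2.** Section 3 proves that (F) is sufficient. For the converse, note that $S_t(x)>0$ for $x\in D$. This follows from Lemma 5, applied to a small ball around $x$, because $A_t<\infty$ on $\{t<\tau_D\}$. Integrate the upper bound in (3) over $y$ and divide by $S_t(x)$ to get

$$1\le C\int_D\tilde q_t(x,y)\hat S_t(y)\,dy .$$

The other half of (F) follows by integrating over $x$ and using (6). $\square$

Theorem 1 follows from Theorem 2 and the next lemma. Since (F) concerns only averages of $S_t$, we can control the killing directly from (2).

**Lemma 6.** *The hypotheses of Theorem 1 imply (F).*

*Proof.* In case (i), put $a=\frac\eta2\min(1,\bar R/r_T)$ and $\theta=1/(T\vee1)$. In case (ii), put $a=\eta/2$ and $\theta=1$. In both cases $N_a(\theta t)\le C$ for $t<T$.

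Fix $x\in D$ and $t<T$. Fatness at the radius $2ar_t/\eta$ gives a point $z$ with

$$B(z,2ar_t)\subset D\cap B(x,r_t).$$

Take $B$ and $W$ as in Lemma 5. By (1), $\mu(W)\asymp V(z,r_t)\asymp V(x,r_t)$.

On $B$ we have $\delta_D>ar_t\ge ar_{\theta t}$, and $\tilde q_s(z,\cdot)\ge s\,j(z,r_t)$ for $s\le t$. Hence

$$
N_a(\theta t)\ge\kappa(B)\,j(z,r_t)\int_0^{\theta t}s\,ds=\frac{\theta^2\,t\,\kappa(B)}{2V(z,r_t)} .
$$

It follows that $t\kappa(B)\le C_2\mu(W)$ for some constant $C_2$.

Next let

$$h(s)=\int_D\mathbb E_w\Big[\int_0^s\mathbf 1_B(Y^D_u)\,dA_u\Big]dw .$$

This function is subadditive, by the Markov property and the bound $\int_M q_s(w,v)\,dw\le1$. By (2), therefore,

$$h(t)\le\lim_{k\to\infty}k\,h(t/k)=t\kappa(B).$$

Start $Y$ from the distribution $\pi=\mu|_W/\mu(W)$. We have shown that

$$\mathbb P_\pi(\tau_B>t)\ge c_1,\qquad\mathbb E_\pi[A_t;\tau_B>t]\le h(t)/\mu(W)\le C_2 .$$

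Jensen's inequality, conditionally on $\{\tau_B>t\}$, gives

$$
\int_WS_t(v)\,dv\ge\mu(W)\,\mathbb E_\pi[e^{-A_t};\tau_B>t]\ge\mu(W)\,c_1e^{-C_2/c_1}\ge\varepsilon V(x,r_t)\tag{11}
$$

for some constant $\varepsilon>0$. Since $\tilde q_t(x,\cdot)=1/V(x,r_t)$ on $W$, this is the first half of (F). The second half is its dual. $\square$

This completes the proof of Theorem 1.

## 5. Large times and the Green function

Under the hypotheses of Theorem 1, the next three corollaries give Theorems 4.8 and 4.11 and Corollary 4.12 of [CS]. Constants in this section may depend on $D$ and $X$.

**Corollary 7.** *Let $D$ be bounded, and suppose that (F) holds for every finite $T$. Let $-\lambda_1=\sup\operatorname{Re}\sigma(\mathcal A)$, where $\mathcal A$ is the generator of $(P_t)$ on $L^2(D)$. Then*

$$p_t(x,y)\asymp e^{-\lambda_1t}S_1(x)\hat S_1(y)\qquad(t\ge3,\ x,y\in D).$$

*If $X$ is not conservative, then $\lambda_1>0$.*

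*Proof.* By (7), $\tilde q_1\asymp1$ on $D\times D$. So $p_1(x,y)\asymp S_1(x)\hat S_1(y)$. From $P_t=P_1P_{t-2}P_1$ we get, uniformly in $t\ge3$,

$$p_t(x,y)\asymp H(t)S_1(x)\hat S_1(y),\qquad H(t)=\int_D\hat S_1\,P_{t-2}S_1\,d\mu .$$

By Gelfand's formula, the spectral radius is monotone on operators with nonnegative kernels. The rank-one kernel $S_1(x)\hat S_1(y)$ has spectral radius $\int_DS_1\hat S_1\,d\mu\in(0,\infty)$. Hence $H(t)$ is comparable to the spectral radius of $P_t$.

The operator $P_1$ is Hilbert–Schmidt. For an eventually compact strongly continuous semigroup, $\sigma(P_t)\setminus\{0\}=e^{t\sigma(\mathcal A)}$ [EN, §IV.3]. So $H(t)\asymp e^{-\lambda_1t}$.

Suppose that $\lambda_1\le0$. Let $h=\lim_{t\to\infty}S_t$, so that $P_th=h$. For $t\ge3$,

$$S_t-h=P_t(1-h)\ge cS_1\int_D\hat S_1(1-h)\,d\mu .$$

Letting $t\to\infty$ shows that $h=1$ almost everywhere. Then $S_t-h=P_t(1-h)=0$ everywhere, for every $t>0$. Letting $t\downarrow0$ gives $h\equiv1$, so $X$ is conservative. $\square$

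Put $G(x,y)=\int_0^\infty p_t(x,y)\,dt$ and $T_1=\phi(\operatorname{diam}D)\in(0,\infty]$.

**Corollary 8.** *Suppose that*

$$
\int_s^{2T_1}\frac{dt}{V(x,r_t)}\le\frac{Cs}{V(x,r_s)}\qquad(x\in D,\ 0<s<T_1).\tag{12}
$$

*If $D$ is bounded, assume that $X$ is not conservative and that (F) holds for every finite $T$. Otherwise assume (F) with $T=T_0=\infty$. Then, for $x\ne y$ and $s=\phi(d(x,y))$,*

$$
G(x,y)\asymp S_s(x)\hat S_s(y)\,\frac{s}{V(x,r_s)}.\tag{13}
$$

*Proof.* Denote the right side by $g$. For $t\le s$, Lemma 4 gives

$$S_s(x)\hat S_s(y)\le S_t(x)\hat S_t(y)\le C(s/t)^{2-2\gamma}S_s(x)\hat S_s(y).$$

Also $\tilde q_t(x,y)=t\,j(x,r_s)$ for $t\le s$. Since $t^{2\gamma-1}$ is integrable at $0$, (3) gives $\int_0^sp_t(x,y)\,dt\asymp g$.

Monotonicity of $S$ and $\hat S$, with (12) applied at $s/2$, gives $\int_s^{2T_1}p_t(x,y)\,dt\le Cg$. This finishes the unbounded case.

If $D$ is bounded, then $p_t(x,y)\asymp S_1(x)\hat S_1(y)$ for $t$ in any compact subset of $(0,\infty)$, by (3) and Lemma 4. With Corollary 7 this gives

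$$\int_{2T_1}^\infty p_t(x,y)\,dt\le CS_1(x)\hat S_1(y)\le C\int_{T_1}^{2T_1}p_t(x,y)\,dt\le Cg.\qquad\square$$

Following [CS], call $h:(0,\infty)\times D\to[0,1]$ *regular* if it is nonincreasing in $t$, satisfies $h(t,x)\le Ch(2t,x)$, and satisfies $h(t,x)\ge c$ whenever $\delta_D(x)\ge r_t$.

**Corollary 9.** *Assume reverse doubling and the hypotheses of Corollary 8. Assume also the hypotheses of Theorem 1, in case (i) if $D$ is bounded and in case (ii) otherwise. For regular $h_1,h_2$, the following are equivalent:*

(a) *$S_t\le Ch_1(t,\cdot)$ and $\hat S_t\le Ch_2(t,\cdot)$ for $t<2T_1$.*

(b) *The upper bound in (3) for $t<2T_1$ holds with $h_1,h_2$ in place of $S,\hat S$, and so does the upper bound in Corollary 7 if $D$ is bounded.*

(c) *The upper bound in (13) holds with $h_1,h_2$ in place of $S,\hat S$.*

*The same equivalence holds for the lower bounds.*

*Proof.* The implications (a)⇒(b)⇒(c) follow from (3), Corollaries 7 and 8, and doubling in $t$.

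Assume (c), and fix $x\in D$ and $t<2T_1$. By reverse doubling, $V(x,br_t)\le\frac\varepsilon2V(x,r_t)$ for a small constant $b>0$. So the dual of (11) gives a point $y\in W\setminus B(x,br_t)$ with $\hat S_t(y)\ge\varepsilon/2$.

For this point, $s=\phi(d(x,y))\asymp t$ and $\delta_D(y)>ar_t$. Hence $\hat S_s(y)\asymp h_2(s,y)\asymp1$. Comparing (c) with (13) and using doubling in $t$ gives $S_t(x)\le Ch_1(t,x)$. The dual bound and the lower bounds follow in the same way. $\square$

## Appendix. The two standard facts

**The version of the density.** Choose jointly measurable densities $a_t(x,\cdot)\le q_t(x,\cdot)$ of $P_t(x,\cdot)$ and $\hat a_t(y,\cdot)\le q_t(\cdot,y)$ of $\hat P_t(y,\cdot)$. By duality, almost everywhere,

$$a_{s+h}(x,\cdot)=\hat P_h[a_s(x,\cdot)],\qquad\hat a_{s+h}(y,\cdot)=P_h[\hat a_s(y,\cdot)].$$

Hence

$$p_t(x,y):=\int_Da_s(x,w)\,\hat a_{t-s}(y,w)\,dw$$

does not depend on $s\in(0,t)$, and it is at most $q_t(x,y)$. The same identities show that $p_t(x,\cdot)=a_t(x,\cdot)$ and $p_t(\cdot,y)=\hat a_t(y,\cdot)$ almost everywhere. The definition of $p_t$ is then the Chapman–Kolmogorov equation.

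**Formula (4).** This is the classical argument of Ikeda and Watanabe [IW]. Let $g\ge0$ be continuous, with compact support in $M\times M$ away from the diagonal. The function

$$\Gamma(u)=\int_Mg(u,v)\,j(u,d(u,v))\,dv$$

is bounded and has compact support. Fix $b>0$ and put $h=b/k$. Since paths are càdlàg,

$$\Sigma_k=\sum_{i=0}^{k-1}g(Y_{ih},Y_{(i+1)h})\longrightarrow\sum_{0<s\le b}g(Y_{s-},Y_s)\qquad(k\to\infty).$$

For large $k$, (A) shows that the conditional expectation of the $i$th term given $\mathcal F_{ih}$ lies between $C_0^{-1}h\Gamma(Y_{ih})$ and $C_0h\Gamma(Y_{ih})$. In particular $\sup_k\mathbb E_x\Sigma_k^2<\infty$, so the expectations converge. The function $s\mapsto\mathbb E_x\Gamma(Y_s)$ is bounded and continuous on $(0,b]$, so its Riemann sums converge too. Therefore

$$\mathbb E_x\sum_{0<s\le b}g(Y_{s-},Y_s)\asymp\mathbb E_x\int_0^b\Gamma(Y_s)\,ds,$$

with constants $C_0^{\pm1}$. The Markov property and a monotone class argument extend this to all predictable $Z\ge0$ and Borel $g(s,u,v)\ge0$ vanishing for $u=v$.

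Finally, realize $X$ as $Y$ killed at $\zeta=\tau_D\wedge\inf\{s:A_s\ge\xi\}$. Here $\xi$ is an independent unit exponential variable, adjoined to $\mathcal F_0$. Then

$$\{s<\zeta\}=\{s\le\tau_D,\ A_{s-}<\xi\}\cap\{Y_s\in D\},$$

and the first set on the right is predictable. Multiplying $Z$ by its indicator and $g$ by $\mathbf 1_D(v)$ gives (4).

## References

[BB] R. F. Bass, K. Burdzy, A probabilistic proof of the boundary Harnack principle, in *Seminar on Stochastic Processes 1989*, Birkhäuser, 1990.

[BGR] K. Bogdan, T. Grzywny, M. Ryznar, Heat kernel estimates for the fractional Laplacian with Dirichlet conditions, *Ann. Probab.* 38 (2010), 1901–1923.

[CC] S. Cao, Z.-Q. Chen, Uniform boundary Harnack principle for non-local operators on metric measure spaces, arXiv:2410.20719.

[CKS] Z.-Q. Chen, P. Kim, R. Song, Dirichlet heat kernel estimates for rotationally symmetric Lévy processes, *Proc. London Math. Soc.* 109 (2014), 90–120.

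[CKSV1] S. Cho, P. Kim, R. Song, Z. Vondraček, Factorization and estimates of Dirichlet heat kernels for non-local operators with critical killings, *J. Math. Pures Appl.* 143 (2020), 208–256.

[CKSV2] S. Cho, P. Kim, R. Song, Z. Vondraček, Markov processes with jump kernels blowing up at the boundary of $C^{1,\eta}$ open sets, arXiv:2611.25564.

[CKSV3] S. Cho, P. Kim, R. Song, Z. Vondraček, Dirichlet heat kernel estimates for Markov processes with jump kernels blowing up at the boundary, arXiv:2611.30172.

[CS] S. Cho, R. Song, Approximate factorizations for non-symmetric jump processes, arXiv:2504.14763.

[EN] K.-J. Engel, R. Nagel, *One-Parameter Semigroups for Linear Evolution Equations*, Springer, 2000.

[G] A. Grigor'yan, Gaussian upper bounds for the heat kernel on arbitrary manifolds, *J. Differential Geom.* 45 (1997), 33–52.

[IW] N. Ikeda, S. Watanabe, On some relations between the harmonic measure and the Lévy measure for a certain class of Markov processes, *J. Math. Kyoto Univ.* 2 (1962), 79–95.

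[Le] Ł. Leżaj, Non-symmetric stable processes: Dirichlet heat kernel, Martin kernel and Yaglom limit, arXiv:2310.08570.

[Me] P.-A. Meyer, Renaissance, recollements, mélanges, ralentissement de processus de Markov, *Ann. Inst. Fourier* 25 (1975), 465–497.

[V] N. Th. Varopoulos, Gaussian estimates in Lipschitz domains, *Canad. J. Math.* 55 (2003), 401–431.

[Y] J. Ying, Bivariate Revuz measures and the Feynman–Kac formula, *Ann. Inst. H. Poincaré Probab. Statist.* 32 (1996), 251–287.
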